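\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bL}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\newcommand{\Pairs}{\mathbf P}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\setlist[enumerate]{label=(\alph*)}

\begin{document}
\title[Integral and modular permutation bases]{Integral and modular permutation bases for the homology of $\Mbar_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

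\begin{abstract}
For $n\ge6$, we show that $H_4(\Mbar_{0,n},\Z)$ has a basis permuted by $S_n$ if and only if $n$ is odd and $n-2$ is not a power of a prime $p\ge5$. The homology of $\Mbar_{0,n}$ has such a basis in every degree and over every field if and only if $n\le4$ or $\gcd(n,6)=1$. For $0<k<n-3$, the lattice $H_{2k}(\Mbar_{0,n},\Z)$ is stably permutation if and only if $n$ is odd.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Mbar_{0,n}$ be the moduli space of stable rational curves with $n\ge3$ marked points. By Keel \cite{Keel}, its integral homology is free and lies in even degrees. Relabeling the points makes each $H_{2k}(\Mbar_{0,n},\Z)$ an $S_n$-lattice. A \textit{permutation basis} of a module is a basis that the group maps to itself, and a module with such a basis is a \textit{permutation module}.

\begin{question}\label{q:main}
For which $n$, $k$ and coefficient rings $R$ does $H_{2k}(\Mbar_{0,n},R)$ have a permutation basis?
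\end{question}

Ramadas and Silversmith \cite{RS} asked whether one always exists for $R=\Q$. By Poincar\'e duality, $k$ and $n-3-k$ behave alike. The case $k=1$ is due to Farkas and Gibney \cite{FG}; see also \cite{Ram}. The main theorem of \cite{RS} is the case $k=2$:
\[
H_4(\Mbar_{0,n},\Q)\cong\Q(\Pairs^1_{2,n}\sqcup\Pairs^2_{2,n}).
\]
Here $\Pairs^1_{k,n}$ consists of the subsets of $[n]=\{1,\ldots,n\}$ of cardinality $k+3,k+5,\ldots$, and $\Pairs^2_{2,n}$ consists of the unordered pairs of disjoint subsets with at least three elements each. Choi, Kiem and Lee \cite{CKL} reached $k=3$, and showed that the sum of two consecutive even rational cohomology groups is a permutation module.

Less is known over $\Z$. Castravet and Tevelev \cite{CT} proved that $K_0(\Mbar_{0,n})$ is a permutation lattice. Hassett, Tschinkel and Zhang \cite{HTZ} found, for each even $n\ge6$, a Klein four-group $G\subset S_n$ with $H^1(G,\operatorname{Pic}\Mbar_{0,n})\ne0$. This rules out an integral permutation basis for $k=1$ and these $n$.

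We answer Question \ref{q:main} over $\Z$ in the degrees treated in \cite{RS}. The answer depends on the prime factorization of $n$ or $n-2$.

\medskip
\noindent\textbf{Theorem \ref{thm:low}.} \textit{For $n\ge6$, the lattice $H_4(\Mbar_{0,n},\Z)$ has a permutation basis if and only if $n$ is odd and $n-2$ is not a power of a prime $p\ge5$. It then has one indexed by $\Pairs^1_{2,n}\sqcup\Pairs^2_{2,n}$. For $n\ge5$, the lattice $H_2(\Mbar_{0,n},\Z)$ has a permutation basis if and only if $n$ is odd and is not a power of a prime $p\ge5$.}
\medskip

We also settle the version of the question that asks for all degrees and all fields at once.

\medskip
\noindent\textbf{Theorem \ref{thm:fields}.} \textit{$H_{2k}(\Mbar_{0,n},\F)$ has a permutation basis for every $k$ and every field $\F$ if and only if $n\le4$ or $\gcd(n,6)=1$. For every other $n$ this already fails for $\F=\F_2$.}

\subsection{Results in a fixed degree}
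A lattice $M$ is \textit{stably permutation} if $M\oplus\Z X\cong\Z Y$ for some finite $S_n$-sets $X,Y$. Theorem \ref{thm:fields} is deduced from Theorem \ref{thm:strong}, which says the following for $0<k<n-3$.
\begin{itemize}
\item If $n$ is odd, then $H_{2k}(\Mbar_{0,n},\Z)$ is stably permutation. If also $3\nmid\gcd(n,k)$, then one explicit $S_n$-set indexes a permutation basis over every field.
\item If $n$ is even, then $H_{2k}(\Mbar_{0,n},\F_2)$ is not even a direct summand of a permutation module.
\item If $n\ge9$ is an odd multiple of $3$, then $H_6(\Mbar_{0,n},\F_2)$ has no permutation basis.
\end{itemize}
Theorem \ref{thm:Z} passes from fields to $\Z$ in arbitrary degree. For fixed $k\ge1$, an integral permutation basis exists for all odd $n$ with $3\nmid\gcd(n,k)$ outside a set of density zero, and it fails to exist for infinitely many odd $n$. If the grading is ignored, these arithmetic conditions disappear.

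\medskip
\noindent\textbf{Corollary \ref{cor:total}.} \textit{$H_*(\Mbar_{0,n},\Z)$ is a permutation lattice if and only if $n$ is odd or $n=4$.}

\subsection{Outline of the paper}
Section \ref{sec:setup} introduces the forests that index our bases and states the results precisely. Section \ref{sec:strong} proves Theorem \ref{thm:strong} and Corollary \ref{cor:total}. Section \ref{sec:Z} proves Theorems \ref{thm:Z} and \ref{thm:low}. Section \ref{sec:open} lists the cases that we do not decide.

\section{Background and notation}\label{sec:setup}

Write $A^k=A^k_n=H^{2k}(\Mbar_{0,n},\Z)$. This lattice is dual to $H_{2k}(\Mbar_{0,n},\Z)$, and permutation modules are self-dual, so we give all proofs for $A^k$. Two lattices are \textit{locally isomorphic} if they are isomorphic over $\Z_p$ for every prime $p$. The Krull--Schmidt theorem lets us cancel direct summands over $\Z_p$ and over fields, but not over $\Z$.

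Let $\pi:\Mbar_{0,n+1}\to\Mbar_{0,n}$ be the universal curve. Its extra point is labeled $0$, and its sections have classes $\sigma_1,\ldots,\sigma_n$. We write $D_I$ for the boundary divisor separating the points of $I$ from the other points.

\begin{Def}
We define trees and forests together, by recursion. A \textit{forest} $F$ on a finite set $S$ is a set of trees whose supports partition $S$. These are its \textit{components}, and $|F|$ is their number. A \textit{tree} with support $S$ is either a \textit{leaf} (if $|S|=1$), or a pair $(A,\alpha)$, where $A$ is a forest on $S$ and $\alpha$ is an integer with
\[
1\le\alpha\le|A|-2.
\]
The members of $A$ are the \textit{children} of $(A,\alpha)$, and $\alpha$ is its \textit{weight}. The tree has \textit{even type} or \textit{odd type} according to the parity of $|A|-\alpha$. Leaves have no type.

The \textit{size} of a tree or forest is $|S|$. Its \textit{vertices} are the supports of the non-leaf trees used to build it, and its \textit{degree} is the sum of their weights. The \textit{shape} of a tree is its class up to relabeling.
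\end{Def}

On $\Mbar_{0,S\cup\{0\}}$, put $x_I=D_I$ for $I\subsetneq S$ and $x_S=-\psi_0$. To a forest on $S$ attach the monomial $\prod_Ix_I^{\alpha_I}$, where $I$ runs over the vertices and $\alpha_I$ is the weight at $I$.

\begin{thm}[\cite{Yuz,FY}]\label{thm:yuz}
For $|S|\ge2$, the monomials attached to the forests of degree $k$ on $S$ form a $\Z$-basis of $H^{2k}(\Mbar_{0,S\cup\{0\}},\Z)$.
\end{thm}

This basis is compatible with all bijections of the set $S$.

\begin{Def}
We use three $S_n$-sets, all empty for $k<0$.
\begin{itemize}
\item $\bU_k$ is the set of forests of degree $k$ on $[n]$.
\item $\bV_k$ is the set of such forests with one component of even type marked. We write its elements as $(T,B)$, where $T$ is the marked tree and $B$ is the rest of the forest.
\item $\bL_k$ is the set of pairs of forests of total degree $k$ on complementary subsets $I,I^c\subset[n]$, where $2\le|I|<n/2$.
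\end{itemize}
\end{Def}

The \textit{blocks} of a subgroup of $S_n$ are the orbits on $[n]$ of the group generated by its transpositions. Call two points \textit{siblings} in a forest $F$ if they lie in the same vertices. Distinct vertices of equal size are disjoint and have at least three elements. Hence a permutation that fixes $F$ and moves at most five points fixes every vertex. In particular, the blocks of $\Stab(F)$ are the classes of siblings, and there are at most $k+1$ of them if $F\in\bU_k$.

\begin{thm}\label{thm:strong}
Let $0\le k\le n-3$, and let $\F$ be a field of characteristic $2$.
\begin{enumerate}
\item If $n$ is odd, then $H_{2k}(\Mbar_{0,n},\Z)$ is stably permutation. If also $3\nmid\gcd(n,k)$, there is an $S_n$-set $\Omega_k$ with $\Omega_k\sqcup\bV_k\cong\bU_k$, and $H_{2k}(\Mbar_{0,n},\Z)$ is locally isomorphic to $\Z\Omega_k$.
\item If $n$ is even and $0<k<n-3$, then $H_{2k}(\Mbar_{0,n},\F)$ is not a direct summand of a permutation module.
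\item If $n\ge9$ and $n\equiv3\pmod6$, then $H_6(\Mbar_{0,n},\F)$ is not a permutation module.
\end{enumerate}
\end{thm}

Locally isomorphic lattices are isomorphic over each $\F_p$ and have the same character, so they are isomorphic over every field. For $n\le4$ the action on homology is trivial. Thus Theorem \ref{thm:strong} gives:

\begin{thm}\label{thm:fields}
If $n\le4$ or $\gcd(n,6)=1$, then $H_{2k}(\Mbar_{0,n},\F)$ is a permutation module for every $k$ and every field $\F$. Otherwise some $H_{2k}(\Mbar_{0,n},\F_2)$ is not a permutation module.
\end{thm}

Let $s_p(n)$ be the sum of the digits of $n$ in base $p$.

\begin{thm}\label{thm:Z}
Let $n$ be odd and $1\le k\le n-3$.
\begin{enumerate}
\item If $3\nmid\gcd(n,k)$ and $s_p(n)\ge4k+4$ for every prime $p$, then $H_{2k}(\Mbar_{0,n},\Z)\cong\Z\Omega_k$. For fixed $k$, the condition on digit sums holds for a set of integers $n$ of density one.
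\item Let $p>k$ be an odd prime. Suppose that $k$ is odd and $n=p^a$, or that $k$ is even and $n=p^a+2$. If $H_{2k}(\Mbar_{0,n},\Z)$ is a permutation lattice, then
\[
2^{\lceil k/2\rceil}\equiv\pm1\pmod p.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:low}
Let $k\in\{1,2\}$ and $n\ge k+4$. Then $H_{2k}(\Mbar_{0,n},\Z)$ is a permutation lattice if and only if $n$ is odd and $n-2k+2$ is not a power of a prime $p\ge5$. In that case it is isomorphic to $\Z\Pairs^1_{1,n}$ for $k=1$, and to $\Z(\Pairs^1_{2,n}\sqcup\Pairs^2_{2,n})$ for $k=2$.
\end{thm}

\begin{cor}\label{cor:total}
$H_*(\Mbar_{0,n},\Z)$ is a permutation lattice if and only if $n$ is odd or $n=4$.
\end{cor}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

\subsection{Outline of proof}
The universal curve gives an exact sequence of lattices, which splits for odd $n$ (Lemma \ref{lem:leray}). A bijection of forests (Lemma \ref{lem:bij}) solves the resulting recursion, and shows that $A^k$ is the formal difference $\Z\bU_k-\Z\bV_k$. The main step is an equivariant injection $\bV_k\to\bU_k$ (Lemma \ref{lem:inj}). Its construction fails only for forests with exactly three components, all of one shape. This is where the condition $3\nmid\gcd(n,k)$ comes from. Parts (b) and (c) are proved by restricting to suitable subgroups.

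For characters, the recursion is due to Choi, Kiem and Lee \cite{CKL}, who also cancel terms in it using weighted trees. A multisection of odd degree is used in \cite{HTZ} to prove stable linearizability for odd $n$. Our splitting rests on the same observation.

\subsection{Proofs of Lemmas \ref{lem:leray}, \ref{lem:bij} and \ref{lem:inj}}

\begin{lem}\label{lem:leray}
Let $\mathcal I$ contain one set from each pair $\{I,I^c\}$ with $2\le|I|\le n-2$, and let $G\subseteq S_n$ preserve $\mathcal I$. There is an exact sequence of $G$-lattices
\begin{equation}\label{eq:leray}
0\to A^k_n\xrightarrow{\pi^*}A^k_{n+1}\to A^{k-1}_n\oplus\bigoplus_{I\in\mathcal I}H^{2k-2}(D_I,\Z)\to0,
\end{equation}
in which the map to $A^{k-1}_n$ is $\pi_*$. For odd $n$ it gives an isomorphism of $S_n$-lattices
\begin{equation}\label{eq:split}
\Z\bU_k\cong A^k\oplus A^{k-1}\oplus\Z\bL_{k-1}.
\end{equation}
\end{lem}

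\begin{proof}
The fibers of $\pi$ are trees of rational curves, so $\pi_*\Z=\Z$ and $R^1\pi_*\Z=0$. Over $D_I$, the subcurves on the $I$-side of the corresponding node form a flat family. Integration over whole fibers and over these subcurves defines a $G$-equivariant map of sheaves
\[
R^2\pi_*\Z\to\Z\oplus\bigoplus_{I\in\mathcal I}\Z_{D_I}.
\]
On a stalk, it takes an integer-valued function on the vertices of the dual tree, and records its total and its sum over one side of each edge. This is an isomorphism. All terms of the Leray spectral sequence therefore have even total degree. So it degenerates, giving \eqref{eq:leray}.

For odd $n$, take $G=S_n$ and let $\mathcal I$ consist of the sets with $|I|<n/2$. The invariant class $\eta=\sum_i\sigma_i+\frac{n-1}2c_1(\omega_\pi)$ has degree $1$ on fibers. Thus $y\mapsto\pi_*(\eta y)$ is an equivariant left inverse of $\pi^*$. Theorem \ref{thm:yuz} and the K\"unneth formula now give \eqref{eq:split}.
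\end{proof}

Fix a total order on shapes that compares first by size and then by degree. We compare trees by their shapes. A shape is \textit{unpaired} in a forest $F$ if an odd number of components have that shape. The largest unpaired shape, if there is one, is denoted $\lead(F)$.

Let $B,O$ be forests on complementary sets and let $s$ be a shape. Define $e_s(B,O)$ by moving all components of shape $s$ in $B$ to $O$, and all those in $O$ to $B$. This is an involution. If $s$ is unpaired in $B\cup O$, it changes the parities of both $|B|$ and $|O|$.

For a tree $T=(A,\alpha)$ of even type, define a forest
\[
T^-=\begin{cases}A&\alpha=1,\\ \{(A,\alpha-1)\}&\alpha\ge2.\end{cases}
\]
This lowers the degree by one, and all components of $T^-$ are smaller than $T$. The map $T\mapsto T^-$ is injective. Its image consists of the single trees of odd type and the forests with an odd number $\ge3$ of components.

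\begin{lem}\label{lem:bij}
For odd $n$, we have $\bV_k\sqcup\bV_{k-1}\cong\bU_{k-1}\sqcup\bL_{k-1}$ as $S_n$-sets.
\end{lem}

\begin{proof}
Let $Z$ be the set of pairs $(B,O)$ of possibly empty forests on complementary subsets of $[n]$, of total degree $k-1$. Let $Z_0$, $Z_1$, $Z_2$ be the subsets where, respectively, $O$ is a single leaf, $|O|$ is odd, and $O$ has odd size. Send $(T,B)\in\bV_k$ to $(B,T^-)$, and $(T,B)\in\bV_{k-1}$ to $(B,\{T\})$. This gives
\[
Z_1\cong Z_0\sqcup\bV_k\sqcup\bV_{k-1}.
\]
Separating the cases where $O$ has size $1$, size $n$, or another size gives
\[
Z_2\cong Z_0\sqcup\bU_{k-1}\sqcup\bL_{k-1}.
\]
As $n$ is odd, $B\cup O$ has an unpaired shape of odd size. Applying $e_s$ for the largest such shape $s$ defines an equivariant involution of $Z$. Each of its orbits has exactly one element in $Z_1$ and exactly one in $Z_2$. Hence $Z_1\cong Z_2$, and we cancel $Z_0$.
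\end{proof}

\begin{lem}\label{lem:inj}
If $n$ is odd and $3\nmid\gcd(n,k)$, there is an $S_n$-equivariant injection $\phi:\bV_k\to\bU_k$.
\end{lem}

\begin{proof}
Let $(T,B)\in\bV_k$, with $T=(A,\alpha)$. We define $F=\phi(T,B)$ in three cases, and check in each that $F$ determines $(T,B)$. The rules refer only to shapes, so they are equivariant.

\medskip\noindent\textbf{Case I: no component of $B$ has the shape of $T$, and all unpaired shapes of $B$ are smaller than $T$.}
Put $F=\{T\}\cup B$. Then $T$ is the unique component of shape $\lead(F)$.

\medskip\noindent\textbf{Case II: $B$ has an unpaired shape $\ge T$.}
Let $C\subseteq B$ consist of the components of shape $\lead(B)$ and all larger components of odd type. Then $|C|$ is odd, so $R=(A\cup C,\alpha)$ is a tree of odd type. Put
\[
F=\{R\}\cup(B\setminus C).
\]
We have $R>\lead(B)$. The components of $B\setminus C$ above $\lead(B)$ have even type, and their shapes occur an even number of times. So $R$ is the unique component of shape $\lead(F)$.

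All members of $A$ are smaller than $T$. Hence $\lead(A\cup C)=\lead(B)$, and $C$ is the set of children of $R$ of shape $\ge\lead(A\cup C)$. Thus $F$ determines $C$, and so $(T,B)$. Note that every child of $R$ above $\lead(A\cup C)$ has odd type.

\medskip\noindent\textbf{Case III: some component of $B$ has the shape of $T$, and all unpaired shapes of $B$ are smaller than $T$.}
Let $D\subseteq B$ be the set of components with the shape of $T$. Then $|D|\ge2$ is even. If $|B|=2$, then $n$ and $k$ are three times the size and degree of $T$, contrary to hypothesis. So $|B|\ge3$. Put $O=T^-$, and recall that $|O|$ is odd. We modify $(B,O)$ to a pair $(B',O')$ with $|B'|$ even and at least $4$.

\smallskip
\textit{III.1.} If $|B|$ is even, put $(B',O')=(B,O)$.

\smallskip
If $|B|$ is odd, then $B\cup O$ has odd size and an even number of components. It therefore has at least two unpaired shapes, and all its unpaired shapes are smaller than $T$. Let $s_1>s_2$ be the largest two.

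\smallskip
\textit{III.2.} If the first forest of $e_{s_1}(B,O)$ has at least four components, put $(B',O')=e_{s_1}(B,O)$.

\smallskip
\textit{III.3.} Otherwise that forest is $D$. Then $B=D\cup E_1$, where $E_1$ consists of an odd number of trees of shape $s_1$, and $s_1$ does not occur in $O$. The set $E_2$ of components of shape $s_2$ lies in $O$. Put
\[
(B',O')=e_{s_2}(B,O)=(D\cup E_1\cup E_2,\ O\setminus E_2).
\]

In all three subcases $R=(B',1)$ is a tree of odd type, and $F=\{R\}\cup O'$ has degree $k$. All components of $O'$ are smaller than $T$, and $D\subseteq B'$. So $R$ is the unique component of shape $\lead(F)$, and $F$ determines $(B',O')$.

Within each subcase, $(B',O')$ determines $(B,O)$, because $B'\cup O'=B\cup O$ determines $s_1$ and $s_2$. It therefore determines $(T,B)$. Subcase III.1 is the only one in which $|O'|$ is odd. Suppose that a pair produced from $(T,B)$ by III.3 were also produced from some $(\tilde T,\tilde B)$ by III.2. Applying $e_{s_1}$ shows that $\tilde B=D\cup E_2$ and that $\tilde T^-$ contains $E_1$. The shape of $\tilde T$ occurs in $\tilde B$ a positive even number of times, so it is the shape of $T$. But $T^-=O$ has no component of shape $s_1$, a contradiction. So $\phi$ is injective on Case III.

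\medskip
It remains to separate the three cases. Consider the component of $F$ of shape $\lead(F)$. It has even type in Case I and odd type otherwise. In Case III it has a child of even type, namely any member of $D$, that is larger than every unpaired shape of its children. We saw that this does not happen in Case II.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(a)]
By \eqref{eq:split} and induction on $k$, the lattice $A^k$ is stably permutation. By Lemma \ref{lem:bij} and the same induction,
\begin{equation}\label{eq:virtual}
[A^k]=[\Z\bU_k]-[\Z\bV_k]
\end{equation}
in the Grothendieck group of $S_n$-lattices under direct sum. If $3\nmid\gcd(n,k)$, set $\Omega_k=\bU_k\setminus\phi(\bV_k)$. Then $[A^k]=[\Z\Omega_k]$, and cancellation over each $\Z_p$ finishes the proof.
\end{proof}

\subsection{Obstructions in characteristic two}

\begin{proof}[Proof of Theorem \ref{thm:strong}(b)]
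First let $n=6$ and
\[
G=\{1,(12)(34),(12)(56),(34)(56)\}.
\]
We recover from \eqref{eq:leray} the fact, due to \cite{HTZ}, that $H^1(G,A^1_6)\ne0$. Every element of $G$ fixes a point, so none sends a set to its complement. Hence $\mathcal I$ can be chosen $G$-stable. The basis element $x_I\in A^1_7$ has degree $-4$ on fibers if $|I|=6$, degree $1$ if $|I|=5$, and degree $0$ otherwise. The five-element sets form orbits of size two, so every $G$-invariant class has even degree on fibers. Thus the invariant element $(1,0)$ of the last term of \eqref{eq:leray} has no invariant lift, and $H^1(G,A^1_6)\ne0$.

Let $G_1,G_2,G_3\subset G$ be the subgroups of order two. The identity
\[
\dim W+2\dim W^G=\dim W^{G_1}+\dim W^{G_2}+\dim W^{G_3}
\]
holds for all rational representations $W$ of $G$. Counting orbits, it also holds for permutation modules over any field. Now pass from $W=A^1_6\otimes\Q$ to $W=A^1_6\otimes\F$. Each $G_i$ fixes a marked point, so $A^1_6$ is a permutation $G_i$-lattice by Theorem \ref{thm:yuz}, and the right side is unchanged. But $\dim W^G$ increases, since $H^1(G,A^1_6)$ has nonzero $2$-torsion. So $A^1_6\otimes\F$ is not a permutation $G$-module. Transitive permutation modules of a $2$-group over $\F$ are indecomposable, so it is not a summand of one either. The same holds for its dual $A^2_6\otimes\F$.

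For larger even $n$, let $G$ act on each further pair $\{2i-1,2i\}$ as it does on $\{5,6\}$. The forgetful map $f:\Mbar_{0,n+2}\to\Mbar_{0,n}$ has a $G$-equivariant section $s$. It replaces the points $5$ and $6$ by rational tails carrying $\{5,n+1\}$ and $\{6,n+2\}$. Since $s^*f^*$ and $f_*s_*$ are the identity, $A^k_n$ is a $G$-summand of both $A^k_{n+2}$ and $A^{k+2}_{n+2}$. By induction, for $1\le k\le n-4$ the lattice $A^k_n$ has $A^1_6$ or $A^2_6$ as a $G$-summand.
\end{proof}

For part (c) we use a standard consequence of the Brauer construction; see \cite{Bro}. Suppose $\F X\cong\F Y$ for finite $S_n$-sets $X,Y$, and suppose $K\subseteq S_n$ has a normal $2$-subgroup $P$ with $K/P$ cyclic of odd order. Then $\F[X^P]\cong\F[Y^P]$ as $K/P$-modules, and Brauer characters give $|X^K|=|Y^K|$. This applies to all subgroups of $K$, so $X\cong Y$ as $K$-sets.

\begin{proof}[Proof of Theorem \ref{thm:strong}(c)]
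Write $n=3m$, and suppose $A^3\otimes\F\cong\F X$. By \eqref{eq:virtual},
\begin{equation}\label{eq:marks}
X\sqcup\bV_3\cong\bU_3\quad\text{as $K$-sets}
\end{equation}
for every $K$ as above. This includes all cyclic groups, so $\Q X$ is a summand of $\Q\bU_3$.

\medskip\noindent\textbf{Step 1: the stabilizer $H$ of any point of $X$ has at most four blocks.}
Among any five points, two are siblings in any given forest of degree $3$. So the antisymmetrizer of these five points kills $\Q\bU_3$, and hence kills $\Q X$. Thus $H$ contains an odd permutation of the five points. Taking an odd power, it contains a transposition or a $4$-cycle on them. In the second case, let $K$ be the dihedral group of order $8$ on the same four points that contains the $4$-cycle. By \eqref{eq:marks}, $H\cap K=\Stab(F)\cap K$ for some $F\in\bU_3$. The four points are then siblings in $F$, so $K\subseteq H$. In either case, two of the five points lie in one block of $H$.

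\medskip\noindent\textbf{Step 2: $S_n$ fixes no point of $X$.}
Let $h$ have cycle type $(n-2,2)$, and let $I$ be the support of its long cycle. That cycle is a power of $h$ and has order prime to $6$. So it fixes every vertex of an $h$-fixed forest of degree $3$. The two sets strictly between $I$ and $[n]$ are exchanged by $h$ and overlap, so the only possible vertices are $I$ and $[n]$. There are three such forests: $I$ alone with weight $3$; $[n]$ alone with weight $3$; and $I$ with weight $2$ inside $[n]$ with weight $1$. Each has exactly one non-leaf component, which has even type. Hence $|X^h|=3-3=0$.

\medskip\noindent\textbf{Step 3: some point of $X$ has stabilizer $S_m\wr S_3$.}
Let $g$ be an $n$-cycle, and let $I_1,I_2,I_3$ be the orbits of $c=g^3$. Let $T_i$ be the tree of weight $1$ whose children are the leaves in $I_i$. Exactly two forests in $\bU_3$ are fixed by $g$. One has the single vertex $[n]$, of weight $3$ and even type. The other is $\{T_1,T_2,T_3\}$. Only the first has a $g$-fixed marking, so $g$ fixes exactly one point $x\in X$.

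The stabilizer $H$ of $x$ therefore contains the normalizer of $\langle g\rangle$. The blocks of $H$ are permuted transitively by $g$, so their number is odd. By Steps 1 and 2 they are $I_1,I_2,I_3$. The normalizer induces all permutations of these three sets, so $H=S_m\wr S_3$.

\medskip\noindent\textbf{Step 4: a contradiction.}
Let $\tau$ be an involution that commutes with $c$, exchanges $I_1$ and $I_2$, and fixes $I_3$ pointwise. Let $K=\langle c,\tau\rangle$, and let $K'\supset K$ be generated by $c$ and the $m$ transpositions making up $\tau$. Then \eqref{eq:marks} applies to $K$ and $K'$, and $x\in X^K\setminus X^{K'}$.

Suppose $F\in\bU_3$ is fixed by $K$ but not by $K'$. Then $\tau$ exchanges two vertices of $F$, since otherwise each of its transpositions would exchange siblings. There are at most three vertices, and $c$ has odd order and commutes with $\tau$, so $c$ fixes each vertex. The exchanged vertices are therefore $I_1$ and $I_2$, each of weight $1$. The third vertex has weight $1$ and is $K$-stable. It is not $I_1\cup I_2$, which would have only two children. So it is $I_3$ or $[n]$.

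Both choices give forests fixed by $K$ and not by $K'$. Each has exactly one $K$-fixed component, and this component has even type because $m$ is odd. Also, $K'$ fixes a $K$-fixed marked forest if and only if it fixes the underlying forest. Hence $|X^K|-|X^{K'}|=2-2=0$, contradicting the existence of $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:total}]
The case $n=4$ is trivial, and even $n\ge6$ is excluded by Theorem \ref{thm:strong}(b). Let $n$ be odd. The Chow groups of $\Mbar_{0,n}$ are the torsion-free groups $A^k$ \cite{Keel}, so they are the graded pieces of the codimension filtration of $K_0(\Mbar_{0,n})$. For finite $S_n$-sets $X,Y$ we have
\[
\operatorname{Ext}^1_{\Z S_n}(\Z X,\Z Y)=H^1(S_n,\Z(X\times Y))=0.
\]
Each $A^k$ is a summand of a permutation lattice, so the filtration splits. Thus $\bigoplus_kA^k\cong K_0(\Mbar_{0,n})$, which is a permutation lattice by \cite[Theorem 1.1]{CT}.
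\end{proof}

\section{Proofs of Theorems \ref{thm:Z} and \ref{thm:low}}\label{sec:Z}

\subsection{Outline of proof}
In this section $n$ is odd. A local isomorphism need not come from an isomorphism over $\Z$, and the difference is measured by determinants. We first attach to stably permutation lattices a determinant modulo $p$, in the spirit of Reidemeister torsion and of Swan's modules \cite{Swan}. Computing it from \eqref{eq:split} gives Theorem \ref{thm:Z}(b). We then show that local isomorphisms can be glued when there are enough $p$-adic automorphisms (Lemma \ref{lem:glue}). This is a form of the method of Eichler and Jacobinski \cite{Jac}. Most of the automorphisms come from Young modules.

\subsection{A determinant modulo \texorpdfstring{$p$}{p}}
Let $r>1$ be a power of an odd prime $p$, and let $c\in S_r$ be an $r$-cycle. For a $\langle c\rangle$-lattice $M$, the Brauer quotient is the $\F_p$-vector space
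\[
\Br(M)=M^c\big/(1+c+\cdots+c^{p-1})M^{c^p}.
\]
This functor is additive and takes rings to rings.

Call an $S_r$-lattice \textit{monomial} if it is equipped with a basis that $S_r$ permutes up to sign. As $c$ has odd order, we can change signs so that $c$ permutes the basis. The $c$-fixed basis vectors then form a basis of $\Br(M)$.

\begin{lem}\label{lem:det}
If $\varphi:M\to M'$ is an $S_r$-isomorphism between monomial lattices, then $\Br(\varphi)$ has determinant $\pm1$ in these bases.
\end{lem}

\begin{proof}
For each nontrivial $c$-orbit $O$ of basis vectors, let $f_O$ be the sum over one of the $p$ orbits of $c^p$ in $O$. The fixed basis vectors and the $c^if_O$ with $0\le i<p$ form a basis of $M^{c^p}$. Do the same in $M'$. Modulo fixed basis vectors, write
\[
\varphi(f_O)=\sum_{O'}D_{O'O}(c)f_{O'},
\]
where $D$ is a matrix over $\Z[t]/(t^p-1)$.

Give $M\otimes\mathbb C$ and $M'\otimes\mathbb C$ the Hermitian forms making the monomial bases orthonormal. Let $\zeta$ be a primitive $p$th root of unity. The vectors $\sum_i\zeta^{-i}c^if_O$ form an orthogonal basis of the $\zeta$-eigenspace of $c$, and their lengths do not depend on $\zeta$. In these bases $\varphi$ has matrix $D(\zeta)$. The same reasoning applies to $\varphi^{-1}$, so $D$ is square and $\det D(\zeta)$ is a unit of $\Z[\zeta]$.

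The normalizer of $\langle c\rangle$ in $S_r$ permutes these $p-1$ eigenspaces transitively. It acts by isometries and commutes with $\varphi$. So $|\det D(\zeta)|$ is independent of $\zeta$, and hence equals $1$. By Kronecker's theorem, $\det D(\zeta)=\pm\zeta^i$ for some $i$. Therefore $\det D(1)\equiv\pm1\pmod p$.

Finally, $M^c$ has a basis consisting of the fixed basis vectors and the sums over nontrivial orbits. Modulo $p$, the isomorphism $M^c\to M'^c$ is block triangular, with diagonal blocks $\Br(\varphi)$ and $D(1)$. Its determinant is $\pm1$, so $\det\Br(\varphi)=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}(b)]
Let $r=p^a$, and let $S_r$ act on the first $r$ points. For an $S_n$-lattice $M$, put
\[
\beta(M)=\begin{cases}\Br(M)&n=r,\\ \Br((1-\tau)M)&n=r+2,\end{cases}
\]
where $\tau$ is the transposition of $n-1$ and $n$. As $p$ is odd, in the second case $\beta(M)$ is the $(-1)$-eigenspace of $\tau$ on $\Br(M)$.

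For an $S_n$-set $X$, the lattice $\Z X$, respectively $(1-\tau)\Z X$, is monomial for $S_r$. The wedge product of the resulting basis of $\beta(\Z X)$ is an element $\epsilon(\Z X)\in\det\beta(\Z X)$, defined up to sign. If $M\oplus\Z X\cong\Z Y$, define $\epsilon(M)\in\det\beta(M)$ by
\[
\epsilon(M)\wedge\epsilon(\Z X)=\pm\epsilon(\Z Y).
\]
A second choice $M\oplus\Z X'\cong\Z Y'$ gives an isomorphism $\Z(Y\sqcup X')\cong\Z(Y'\sqcup X)$. By Lemma \ref{lem:det}, $\epsilon(M)$ is therefore independent of choices, up to sign. It is preserved by isomorphisms and is multiplicative in direct sums. If $\beta(M)=0$, then $\epsilon(M)\in\F_p^\times/\{\pm1\}$, and it equals $\pm1$ when $M$ is a permutation lattice. We will show that $\beta(A^k)=0$ and $\epsilon(A^k)=\pm2^{\lceil k/2\rceil}$.

Let $0\le j\le k$. A forest of degree at most $k$ has fewer than $p$ vertices. So if $c$ fixes it, then $c$ fixes each vertex, and each vertex contains $[r]$.

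\textit{Suppose $n=r$.} Then $c$ fixes no element of $\bL_{j-1}$, and $\beta(\Z\bU_j)$ has the single basis vector $u_j=x_{[n]}^j$. Put $\eta=x_{[n]}$, which has degree $2-n$ on fibers. Put $j_0=0$.

\textit{Suppose $n=r+2$.} A $c$-fixed element of $\bL_{j-1}$ has $I=\{n-1,n\}$ and is fixed by $\tau$. A $c$-fixed forest moved by $\tau$ has $[r]\cup\{n-1\}$ or $[r]\cup\{n\}$ as a vertex. It has no other vertex, since every vertex needs three children. So $\beta(\Z\bU_0)=0$, and for $j\ge1$ the space $\beta(\Z\bU_j)$ has the single basis vector $u_j=\sigma_n^j-\sigma_{n-1}^j$. Put $\eta=\sigma_{n-1}+\sigma_n$ and $j_0=1$.

In both cases $\beta(\Z\bL_{j-1})=0$, the degree of $\eta$ on fibers is $2$ modulo $p$, and $u_j=\eta u_{j-1}$ for $j>j_0$. (The second case uses $\sigma_{n-1}\sigma_n=0$.) The split sequence \eqref{eq:leray} gives exact sequences
\[
0\to\beta(A^j)\xrightarrow{\pi^*}\F_pu_j\xrightarrow{\pi_*}\beta(A^{j-1})\to0\qquad(j_0\le j\le k).
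\]
We start from $\beta(A^{j_0-1})=0$ and $\epsilon(A^{j_0-1})=\pm1$. It follows that $\beta(A^j)$ is zero for $j\equiv k\pmod2$ and is one-dimensional otherwise.

Let $j>j_0$ with $j\equiv k\pmod 2$. Then $u_{j-1}=\pi^*y$ for a generator $y$ of $\beta(A^{j-1})$. The projection formula gives $\pi_*u_j=\pi_*(\eta\,\pi^*y)=2y$. Applying multiplicativity of $\epsilon$ to \eqref{eq:split} in degrees $j$ and $j-1$, we get
\[
\epsilon(A^j)\,\epsilon(A^{j-1})=\pm2y,\qquad\epsilon(A^{j-1})\,\epsilon(A^{j-2})=\pm y.
\]
Thus $\epsilon(A^j)=\pm2\epsilon(A^{j-2})$, and so $\epsilon(A^k)=\pm2^{\lceil k/2\rceil}$.
\end{proof}

\subsection{Gluing local isomorphisms}
Let $M$ be an $S_n$-lattice in which the irreducible character $\chi^\lambda$ has multiplicity $m_\lambda$. All irreducible representations of $S_n$ are defined over $\Q$, so $\Aut(M\otimes\Q)=\prod_\lambda GL_{m_\lambda}(\Q)$, and likewise over $\Q_p$. Write $\det_\lambda$ for the determinant on the factor $\lambda$.

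Put $\Gamma_p=\Z_p^\times$ for $p\ne3$, and $\Gamma_3=1+3\Z_3$. Call a constituent $\lambda$ \textit{adjustable at $p$} if for each $u\in\Gamma_p$ some automorphism of $M\otimes\Z_p$ has $\det_\lambda=u$ and $\det_\nu=1$ for all $\nu\ne\lambda$. This holds whenever $\chi^\lambda=\sum_ib_i\chi_i$, where $b_i\in\Z$ and each $\chi_i$ is the character of a direct summand of $M\otimes\Z_p$. Indeed, compose the automorphisms that scale the $i$th summand by $u^{b_i}$ and fix a complement.

\begin{lem}\label{lem:glue}
Let $M=M'\oplus M''$, and let $L$ be locally isomorphic to $M'$. If every constituent of $M'$ is adjustable in $M$ at every prime, then $L\oplus M''\cong M$.
\end{lem}

\begin{proof}
Identify $L\otimes\Q$ with $M'\otimes\Q$. Choose $g_p\in\Aut(M'\otimes\Q_p)$ carrying $M'\otimes\Z_p$ to $L\otimes\Z_p$. For almost all $p$ these two lattices coincide. So for each constituent $\lambda$ of $M'$ there is $t_\lambda\in\Q^\times$ with $t_\lambda\det_\lambda g_p\in\Gamma_p$ for all $p$; the sign of $t_\lambda$ takes care of $p=3$. Changing the identification by a rational automorphism with determinants $t_\lambda$, we may assume $\det_\lambda g_p\in\Gamma_p$.

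Extend $g_p$ by the identity on $M''$. Multiplying on the right by an automorphism of $M\otimes\Z_p$, we arrange that all determinants of $g_p$ are $1$. By strong approximation, $\prod_\lambda SL_{m_\lambda}(\Q)$ is dense in the corresponding group over the finite ad\`eles. So some $\gamma\in\Aut(M\otimes\Q)$ lies in $g_p\Aut(M\otimes\Z_p)$ for every $p$. Then $\gamma M=L\oplus M''$.
\end{proof}

For a composition $\mu$ of $n$, let $M^\mu=\Z[S_n/S_\mu]$, where $S_\mu$ is the Young subgroup. We use two known facts, for $\lambda$ and $\mu$ with at most $N$ parts. Let $L(\lambda)$ be the simple $GL_N$-module of highest weight $\lambda$ in characteristic $p$.
\begin{itemize}
\item $M^\mu\otimes\Z_p$ is a direct sum of Young modules $Y^\lambda$, and the multiplicity of $Y^\lambda$ is the dimension of the $\mu$-weight space of $L(\lambda)$. The character of $Y^\lambda$ is $\chi^\lambda$ plus a sum of characters $\chi^\nu$ with $\nu$ strictly dominating $\lambda$ \cite{Jam,Don}.
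\item If all $\lambda_h-\lambda_{h+1}$ with $h<N$ are less than $p$, then $L(\lambda)$ has the same set of weights as in characteristic zero \cite{Pre}.
\end{itemize}
Put $\lambda_{N+1}=0$, and expand $\lambda_h-\lambda_{h+1}=\sum_ia_{h,i}p^i$ in base $p$. We say that $\lambda$ has $a_{h,i}$ \textit{columns} of height $h$ and value $p^i$. A \textit{placement} puts each column of height $h$ in $h$ distinct rows among $1,\ldots,N$. Its weight $\mu$ records the total value in each row. In characteristic zero, a sum of weights of simple modules is a weight of the simple module whose highest weight is the sum of theirs. Hence the two facts and Steinberg's tensor product theorem give:
\begin{equation}\label{eq:young}
\text{if $\mu$ is the weight of a placement of $\lambda$, then $Y^\lambda$ is a summand of $M^\mu\otimes\Z_p$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Z}(a)]
Put $N=k+1$ and $M=\Z\Omega_k$.

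\medskip\noindent\textbf{Step 1: if $\mu$ has $N$ parts, all at least $3$ and not all equal, then $M^\mu$ is a summand of $M$.}
For an $S_n$-set $X$, let $X^\circ$ consist of the elements whose stabilizers have exactly $N$ blocks, all of size at least $3$. Stabilizers in $\bU_{k-1}$ and $\bV_{k-1}$ have at most $k$ blocks, so Lemma \ref{lem:bij} gives $\bV_k^\circ\cong\bL_{k-1}^\circ$.

Let $\mathbf G$ be the set of connected acyclic graphs whose $N$ nodes are subsets of size at least $3$ partitioning $[n]$. A forest in $\bU_k^\circ$ has $k$ vertices of weight $1$. Each vertex has a block of leaves among its children, and one more block consists of the leaf components. So $\bU_k^\circ$ is the set of graphs in $\mathbf G$ with a chosen node. In the same way, $\bL_{k-1}^\circ$ is the set of graphs in $\mathbf G$ with a chosen edge.

We now use Otter's comparison of nodes and edges \cite{Ott}. Orient each edge towards the side containing more than $n/2$ points. Then exactly one node has no outgoing edge, and every other node has exactly one. Thus $\bU_k^\circ\cong\bL_{k-1}^\circ\sqcup\mathbf G$, and so $\Omega_k^\circ\cong\mathbf G$. A path with node sizes $\mu$, whose two ends have different sizes, has stabilizer conjugate to $S_\mu$.

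\medskip\noindent\textbf{Step 2: every constituent of $M$ is adjustable at every prime $p$.}
Each stabilizer in $\Omega_k$ has at most $N$ blocks, so each constituent has at most $N$ parts. Let $\lambda\ne(n/N,\ldots,n/N)$ be a partition with at most $N$ parts. Since $n=\sum h\,a_{h,i}p^i$, the heights of its columns add up to at least $s_p(n)\ge4N$. Place the columns one after another, running through the rows cyclically. Each row then meets at least four columns. If all row totals are equal, take a column of height less than $N$ and move it from one of its rows to a row it does not use. The resulting weight is as in Step 1. By \eqref{eq:young}, $Y^\lambda$ is a summand of $M\otimes\Z_p$.

These $\lambda$ are closed under going up in the dominance order. By triangularity, each such $\chi^\lambda$ is an integer combination of characters of summands. Suppose finally that $\lambda=(n/N,\ldots,n/N)$ occurs in the span of some orbit of $\Omega_k$. That span embeds in some $M^\mu$ with at most $N$ parts. Then $\mu=\lambda$, so $\lambda$ occurs in the span exactly once. Subtracting the other constituents shows that $\chi^\lambda$ is also such a combination.

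\medskip
Lemma \ref{lem:glue} and Theorem \ref{thm:strong}(a) now give $A^k\cong M$.

For the density statement, put $C=4N$ and count the $n\in[C,x]$ with $s_p(n)<C$ for some prime $p$. Such a prime is at most $n$. The primes $p\le\sqrt x$ account for at most $\sqrt x\,(2+\log_2x)^C$ values. For $p>\sqrt x$ we have $n=up+v$ with $0\le u,v<C$, which gives $O(x/\log x)$ values.
\end{proof}

\subsection{Degrees one and two}
Let $k\in\{1,2\}$, and let $n\ge k+4$ be odd. We first check that
\begin{equation}\label{eq:omega}
\Omega_1\cong\Pairs^1_{1,n},\qquad\Omega_2\cong\Pairs^1_{2,n}\sqcup\Pairs^2_{2,n}.
\end{equation}
Forests with one vertex contribute $\Pairs^1_{k,n}$, after those of even type are removed. Forests of degree $2$ with two disjoint vertices form $\Pairs^2_{2,n}$. A forest of degree $2$ with nested vertices $P_1\subset P_1\sqcup P_2$ has $|P_1|\ge3$ and $|P_2|\ge2$. If $|P_2|$ is even, it cancels against its own marking. If $|P_2|$ is odd, it cancels against the forest with disjoint vertices $P_1,P_2$ in which $P_2$ is marked. This uses all of $\bV_k$ and proves \eqref{eq:omega}.

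Call $I\subset[n]$ \textit{short} if $2\le|I|<n/2$. We index the boundary divisors of $\Mbar_{0,n}$ by short sets. By \cite{Keel} they generate the cohomology ring, and $D_ID_J=0$ unless $I$ and $J$ are nested or disjoint. Put $\Delta_{ij}=\sum_{I\ni i,j}D_I$. Keel's linear relations read
\[
\Delta_{ij}+\Delta_{lm}=\Delta_{il}+\Delta_{jm}
\]
for distinct $i,j,l,m$. Hence $\Delta_{ij}=z_i+z_j$ for unique classes $z_i\in A^1\otimes\Q$. Let $E^1\subseteq A^1$ be spanned by the $\Delta_{ij}$, and let $E^2\subseteq A^2$ be spanned by their products. The case $k=1$ of the next lemma appears in \cite{HTZ}.

\begin{lem}\label{lem:E}
There is an $S_n$-set $\bB_k$ such that $A^k\cong E^k\oplus\Z\bB_k$, and
\[
\Z\Omega_1\cong M^{(n-1,1)}\oplus\Z\bB_1,\qquad\Z\Omega_2\cong M^{(n)}\oplus M^{(n-2,2)}\oplus\Z\bB_2.
\]
\end{lem}

\begin{proof}
Let $\bB_1$ index the $D_I$ with $I$ short and $|I|\ge3$. These classes and $E^1$ span $A^1$. Replacing $I$ by whichever of $I,I^c$ has even size gives the formula for $\Z\Omega_1$. Now $E^1$ has rank at most $n$, and $A^1$ has rank $|\Omega_1|=n+|\bB_1|$. So the classes are independent and the sum is direct.

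For $k=2$ we need three relations. Let $I$ be short, let $i,j\in I$ be distinct, and let $l\notin I$. The sets occurring in $\Delta_{il}-\Delta_{jl}$ are neither nested with nor disjoint from $I$. A set containing $i$ and $l$ has nonzero product with $D_I$ only if it contains $I$. Thus
\begin{equation}\label{eq:r1}
D_I(z_i-z_j)=0,\qquad D_I\Delta_{il}=\sum_{J\supseteq I\cup\{l\}}D_ID_J.
\end{equation}
For $I=\{i,j,l\}$ and $\Sigma_I=\sum_{J\supseteq I}D_J$, the same reasoning gives
\begin{equation}\label{eq:r2}
(\Delta_{ij}-\Sigma_I)(\Delta_{il}-\Sigma_I)=0.
\end{equation}
Let $\bB_2$ index the following classes, where $I,J$ are short sets of size at least $3$:
\begin{enumerate}[label=(\roman*)]
\item $D_I^2$ with $|I|\ge4$;
\item $D_I\Delta_{ij}$ with $i,j\in I$, which depends only on $I$ by \eqref{eq:r1};
\item $D_ID_J$ with $I\ne J$ nested or disjoint.
\end{enumerate}
The $\Delta_{il}$ with $i\in I$ and $l$ arbitrary span $E^1$. So \eqref{eq:r1} puts $D_IE^1$ in the span of these classes. Modulo $E^2$, relation \eqref{eq:r2} then does the same for $D_I^2$ with $|I|=3$. Hence these classes and $E^2$ span $A^2$.

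The classes (i) correspond to the elements of $\Pairs^1_{2,n}$ of size at most $n-4$: take whichever of $I,I^c$ has odd size. The classes (ii) and (iii) correspond to $\Pairs^2_{2,n}$: take $\{I,I^c\}$ in (ii), $\{I,J\}$ if $I$ and $J$ are disjoint, and $\{I,J^c\}$ if $I\subsetneq J$. This gives the formula for $\Z\Omega_2$.

Summing the first relation of \eqref{eq:r1} over $I\ni i,j$ gives $z_i^2=z_j^2$. So $E^2$ has rank at most $1+\binom n2$, and comparing ranks finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
The conditions are necessary by Theorems \ref{thm:strong}(b) and \ref{thm:Z}(b), since $2\not\equiv\pm1\pmod p$ for $p\ge5$.

Conversely, suppose that $n$ is odd and that $r=n-2k+2\ge5$ is not a power of a prime $\ge5$. Write $M_j=M^{(n-j,j)}$, with basis the $j$-element subsets of $[n]$. Let $M=\Z\Omega_k$. Let $M'=M_1$ if $k=1$, and $M'=M_0\oplus M_2$ if $k=2$. By Theorem \ref{thm:strong}(a), Lemma \ref{lem:E} and cancellation, $E^k$ is locally isomorphic to $M'$. By Lemma \ref{lem:glue}, it suffices to show that the constituents of $M'$ are adjustable in $M$ at each prime $p$. Either $r$ is not a power of $p$, or $p=3$ and $r=3^a$ with $a\ge2$.

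\medskip\noindent\textbf{The case $k=1$.}
By \eqref{eq:omega}, $M_j$ is a summand of $M$ for $j=1$ and for $3\le j\le n-3$. As $M_1$ has character $\chi^{(n)}+\chi^{(n-1,1)}$, it is enough to treat $\lambda=(n)$.

If $n$ is not a power of $p$, let $j$ be the largest power of $p$ dividing $n$. Then $j=1$ or $3\le j\le n/3$, and $p\nmid\binom nj$. So the trivial module is a summand of $M_j\otimes\Z_p$.

If $p=3$ and $n=3^a$, let $\theta$ send each basis vector of $M_{n/3}$ to the sum of all basis vectors. It acts on the trivial constituent by $\binom n{n/3}$, which has $3$-adic valuation $1$, and on the others by zero. The automorphisms $1+t\theta$ with $t\in\Z_3$ realize every element of $\Gamma_3$.

\medskip\noindent\textbf{The case $k=2$.}
By \eqref{eq:omega}, $M_j$ is a summand of $M$ for $j=0$ and for $2\le j\le n-2$. Since we can scale $M_0$ and $M_2$, it is enough to treat $\lambda=(n-1,1)$.

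If $n-2$ is not a power of $p$, then $\lambda$ has one column of height two and at least two columns of height one. Placing the latter so that both rows are used gives a weight $(n-j,j)$ with $2\le j\le n-2$. By \eqref{eq:young}, $Y^\lambda$ is a summand of $M\otimes\Z_p$. Its character is $\chi^\lambda$ plus a multiple of $\chi^{(n)}$, so $\lambda$ is adjustable.

If $p=3$ and $n-2=3^a$, let $j=3^{a-1}+1$, and define $\theta$ on $M_j$ by $\theta(J)=\sum_{J'}|J\cap J'|\,J'$. This map factors through $M_1$. It acts by $\binom{n-2}{j-1}$ on the constituent $(n-1,1)$, by $j\binom{n-1}{j-1}$ on the trivial constituent, and by zero on the others. The first number has $3$-adic valuation $1$. The second is divisible by $3$ because $a\ge2$. So the maps $1+t\theta$ with $t\in\Z_3$ are automorphisms, and $\det_\lambda$ takes every value in $\Gamma_3$ on them. Scaling $M_0$ corrects the determinant on the trivial constituent.

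\medskip
Thus $A^k\cong\Z\Omega_k$, and \eqref{eq:omega} identifies the basis.
\end{proof}

\section{The remaining cases}\label{sec:open}
Our results do not answer Question \ref{q:main} for every pair $(n,k)$. In characteristic $2$, Theorem \ref{thm:strong} and Poincar\'e duality decide all pairs except those with
\[
n\equiv3\pmod6,\qquad3\mid k,\qquad6\le k\le n-9.
\]
In other characteristics we make no claim for even $n$ or for $3\mid\gcd(n,k)$. Over $\Z$, the answer is complete for even $n$, for $k\le2$ and for $k\ge n-5$. In the other cases there is a gap between the two parts of Theorem \ref{thm:Z}.

By Theorems \ref{thm:fields} and \ref{thm:low}, for each $n$ with $5\le n\le34$ some integral homology group of $\Mbar_{0,n}$ has no permutation basis.

\begin{question}
Is there an $n\ge5$ such that $H_{2k}(\Mbar_{0,n},\Z)$ has a permutation basis for every $k$?
\end{question}

\begin{thebibliography}{CKL23}

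\bibitem[Bro85]{Bro}
Michel Brou\'e.
\newblock On Scott modules and $p$-permutation modules: an approach through the Brauer morphism.
\newblock {\em Proc. Amer. Math. Soc.}, 93:401--408, 1985.

\bibitem[CKL23]{CKL}
Jinwon Choi, Young-Hoon Kiem, and Donggun Lee.
\newblock Representations on the cohomology of $\overline{\mathcal M}_{0,n}$.
\newblock {\em Adv. Math.}, 435, 2023. \texttt{arXiv:2203.05883}.

\bibitem[CT20]{CT}
Ana-Maria Castravet and Jenia Tevelev.
\newblock Derived category of moduli of pointed curves -- II.
\newblock \texttt{arXiv:2002.02889}.

\bibitem[Don93]{Don}
Stephen Donkin.
\newblock On tilting modules for algebraic groups.
\newblock {\em Math. Z.}, 212:39--60, 1993.

\bibitem[FG03]{FG}
Gavril Farkas and Angela Gibney.
\newblock The Mori cones of moduli spaces of pointed curves of small genus.
\newblock {\em Trans. Amer. Math. Soc.}, 355:1183--1199, 2003.

\bibitem[FY04]{FY}
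Eva Maria Feichtner and Sergey Yuzvinsky.
\newblock Chow rings of toric varieties defined by atomic lattices.
\newblock {\em Invent. Math.}, 155:515--536, 2004.

\bibitem[HTZ24]{HTZ}
Brendan Hassett, Yuri Tschinkel, and Zhijia Zhang.
\newblock Rationality of forms of $\overline{\mathcal M}_{0,n}$.
\newblock \texttt{arXiv:2402.03062}.

\bibitem[Jac68]{Jac}
Heinz Jacobinski.
\newblock Genera and decompositions of lattices over orders.
\newblock {\em Acta Math.}, 121:1--29, 1968.

\bibitem[Jam83]{Jam}
Gordon James.
\newblock Trivial source modules for symmetric groups.
\newblock {\em Arch. Math.}, 41:294--300, 1983.

\bibitem[Kee92]{Keel}
Sean Keel.
\newblock Intersection theory of moduli space of stable $n$-pointed curves of genus zero.
\newblock {\em Trans. Amer. Math. Soc.}, 330:545--574, 1992.

\bibitem[Ott48]{Ott}
Richard Otter.
\newblock The number of trees.
\newblock {\em Ann. of Math.}, 49:583--599, 1948.

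\bibitem[Pre88]{Pre}
Alexander Premet.
\newblock Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic.
\newblock {\em Math. USSR-Sb.}, 61:167--183, 1988.

\bibitem[Ram17]{Ram}
Rohini Ramadas.
\newblock {\em Dynamics on the moduli space of pointed rational curves}.
\newblock PhD thesis, University of Michigan, 2017.

\bibitem[RS20]{RS}
Rohini Ramadas and Rob Silversmith.
\newblock Two-dimensional cycle classes on $\overline{\mathcal M}_{0,n}$.
\newblock \texttt{arXiv:2004.05491}.

\bibitem[Swa60]{Swan}
Richard Swan.
\newblock Periodic resolutions for finite groups.
\newblock {\em Ann. of Math.}, 72:267--291, 1960.

\bibitem[Yuz97]{Yuz}
Sergey Yuzvinsky.
\newblock Cohomology bases for the De Concini--Procesi models of hyperplane arrangements and sums over trees.
\newblock {\em Invent. Math.}, 127:319--335, 1997.

\end{thebibliography}
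\end{document}
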